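\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\oc}{\operatorname{oc}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Crossings and Nestings Are the Only Equidistributed
Permutational Patterns in Set Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The numbers of crossings and nestings of two edges are equidistributed on
the set partitions of any fixed type. We prove a converse for patterns of
every size. Let $\sigma$ be a permutational matching with $k$ arcs and let
$\tau\neq\sigma$ be any matching. If the numbers of occurrences of $\sigma$
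and $\tau$ are equidistributed on every type, then $\sigma$ and $\tau$ are
the crossing and the nesting. In particular, $12$ and $21$ are the only two
permutation patterns that are equidistributed on every Ferrers board. This
solves the counting version of the classification problem for
shape-Wilf-equivalence. For $k\geq3$ we reconstruct $\sigma$ from three
moments on matchings with at most $3k$ arcs, and we show that two different
patterns are separated by almost all types with a given number $d\geq 3$ of
peaks.
\end{abstract}

\section{Introduction and Statement of Main Result}

Poznanovi\'c and Yan \cite{PY}, extending work of Klazar \cite{klazar},
compared the distributions of crossings and nestings of two edges on the
subtrees of a tree of set partitions. Their results belong to a line of work
on one symmetry. De Sainte-Catherine \cite{deSC} showed that the two
statistics are equidistributed on matchings. Kasraoui and Zeng \cite{KZ}
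constructed an involution on set partitions that exchanges them and preserves
the type, that is, the sets of minimal and of maximal elements of the blocks.
It is natural to ask which other pairs of configurations of arcs have such a
symmetry.

The analogous question for \emph{avoidance} is well known. Chen, Deng, Du,
Stanley and Yan \cite{CDDSY} proved that on each type the partitions with no
$k$-crossing and those with no $k$-nesting are equinumerous. For
configurations that encode permutations, equality of the numbers of avoiders
on each type is the same as shape-Wilf-equivalence; see
\cite{BE,deMier,kratt}. The known equivalences come from the theorems of
Backelin, West and Xin \cite{BWX} and of Stankova and West \cite{SW}. They
account for all equivalences up to length six, and Vatter
\cite[Question 3.5]{vatter} asks whether there are others. For the
\emph{numbers of occurrences} we are not aware of an earlier classification.
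The nearest negative result we know is an observation of Rubey and Stump
\cite{RS}: no bijection exchanges both the numbers of crossings and nestings
and the sizes of the largest crossing and nesting.

In this paper we answer the question about numbers of occurrences for
permutations of all lengths. The answer is Theorem~\ref{T:main}, which is
proved in Section~\ref{S:proof}. Section~\ref{S:app} contains consequences
and examples, and Section~\ref{S:count} estimates the number of types on
which two patterns can agree. We start from the standard expansion of a
moment as a sum over unions of occurrences, used for partitions in
\cite{CDKR}, for matchings in \cite{KLY} and for permutations in \cite{JNZ}.
The new step is to invert this expansion and read off the pattern.

We first fix the notation. An \emph{arc} of a partition of $[n]$ is a pair
$(i,j)$, $i<j$, of consecutive elements of a block. A \emph{matching} is a
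partition into blocks of size two. The left end of an arc of a matching is an
\emph{opener} and the right end is a \emph{closer}. Writing $U$ for an opener
and $D$ for a closer, we identify the type of a matching with a Dyck word. A
\emph{peak} is a factor $UD$, and the \emph{size} of a Dyck word is its
number of letters $U$. The set of matchings of type $w$ is denoted by
$\M(w)$. It is empty if $w$ is not a Dyck word, and it has one element if $w$
is the empty word.

A \emph{pattern} is a nonempty matching $\sigma$. An \emph{occurrence} of
$\sigma$ in a partition $\pi$ is a set of arcs of $\pi$, with distinct
endpoints, that is order-isomorphic to $\sigma$. Let $\oc_\sigma(\pi)$ be the
number of occurrences, and put
\[
\mu_r(\sigma;w)=\sum_{M\in\M(w)}\oc_\sigma(M)^r .
\]
A pattern with $k$ arcs is \emph{permutational} if its type is $U^kD^k$. We
then number its openers $0,\dots,k-1$ from left to right and its closers
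$0,\dots,k-1$ from \emph{right to left}, and we write $\sigma(i)=j$ if opener
$i$ is joined to closer $j$. The $k$-nesting is the identity and the
$k$-crossing is $i\mapsto k-1-i$. For $k=2$ these are \emph{the nesting} and
\emph{the crossing}.

\begin{theorem}\label{T:main}
Let $\sigma$ be a permutational pattern with $k$ arcs and let $\tau$ be any
pattern. The following are equivalent.
\begin{enumerate}
\item[(a)] The statistics $\oc_\sigma$ and $\oc_\tau$ are equidistributed on
the set partitions of every type.
\item[(b)] We have $\mu_r(\sigma;w)=\mu_r(\tau;w)$ for $r=1,2,3$ and all Dyck
words $w$ of size at most $3k$ with at most three peaks.
\item[(c)] Either $\sigma=\tau$, or one of $\sigma,\tau$ is the crossing and
the other is the nesting.
\end{enumerate}
\end{theorem}

We close the introduction by comparing this with the earlier results.
\begin{enumerate}
\item The theorems of \cite{klazar,PY} reduce an equidistribution to a finite
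test, for the two statistics of crossings and nestings. Condition (b) is a
finite test for every permutational pattern, and (c) lists all pairs that
pass it.
\item Avoidance has infinite families of equivalent patterns. Counting has a
single equivalent pair. Theorem~\ref{T:main} does not settle the avoidance
question of \cite{vatter}.
\item The pattern $\tau$ can be replaced by any linear combination of
patterns (Corollary~\ref{C:stat}). We do use that $\sigma$ is permutational
and that the type is fixed. We make no claim about two non-permutational
patterns, or about distributions summed over all types.
\end{enumerate}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

Until the final proof of this section, $\sigma$ is a permutational pattern
with $k\geq3$ arcs, and we omit it from the notation. We call a quantity
\emph{known} if it can be computed from $k$ and the moments of $\oc_\sigma$
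listed in (b), by a rule that does not depend on $\sigma$. Our goal is to
show that $\sigma$ itself is known.

Put $s_j=\sigma^{-1}(j)$, and define two signs
\[
\varepsilon=\sgn\bigl(\sigma(1)-\sigma(0)\bigr),\qquad \eta=\sgn(s_1-s_0).
\]
Thus $\varepsilon=1$ if the first two arcs of $\sigma$ to open are nested,
and $\eta=1$ if the last two arcs to close are nested.

\begin{definition}
An \emph{$r$-cover} of type $v$ is a matching $M\in\M(v)$ together with an
ordered $r$-tuple of occurrences of $\sigma$, not necessarily distinct, whose
union is $M$. Let $z_r(v)$ be the number of $r$-covers of type $v$.

If the type of $M$ ends in $DD$, let $\sgn(M)$ be $1$ or $-1$ according as
the arcs ending at the last two vertices nest or cross. For a Dyck word $v$
ending in $DD$, let $z^{\pm}(v)$ be the sum of $\sgn(M)$ over the $2$-covers
of type $v$, and let
\[
\mu^{\pm}(v)=\sum_{M\in\M(v)}\sgn(M)\oc(M)^2 .
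\]
\end{definition}

For a set $S$ of positions of $w$, let $w\setminus S$ be the word obtained by
deleting these positions. Let $\kappa(v,w)$ be the sum of
$|\M(w\setminus S)|$ over all $S$ whose letters spell $v$. Let $\kappa'(v,w)$
be the same sum over those $S$ that contain the last two positions. These
numbers do not depend on $\sigma$.

\begin{lemma}\label{L:expand}
For every Dyck word $w$,
\begin{equation}\label{E:expand}
\mu_r(w)=\sum_v\kappa(v,w)\,z_r(v),
\end{equation}
where $v$ runs over Dyck words. If $w$ ends in $DD$, then
\begin{equation}\label{E:signed}
\mu^{\pm}(w)=\sum_v\kappa'(v,w)\,z^{\pm}(v),
\end{equation}
where $v$ runs over Dyck words ending in $DD$.
\end{lemma}

\begin{proof}
The number $\mu_r(w)$ counts matchings of type $w$ with an $r$-tuple of
occurrences. Such an object is specified by the set $S$ of vertices used by
the occurrences, an $r$-cover on $S$, and a matching on the other vertices.
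This gives \eqref{E:expand}.

For \eqref{E:signed}, consider the objects with $r=2$ in which $S$ does not
contain both of the last two vertices. Exchange the positions of these two
vertices, each keeping its arc. Every marked occurrence uses at most one of
them, so it remains an occurrence, while the sign of the matching changes.
These objects therefore cancel. In every other object the sign of the
matching equals the sign of the cover on $S$.
\end{proof}

The next lemma shows that a third peak and a third moment give access to the
signed second moment.

\begin{lemma}\label{L:glue}
Let $w=w_0DD$ be a Dyck word and let $w^+=w_0U^{k-2}D^k$. For every function
$f$ on the integers,
\begin{multline}\label{E:glue}
\sum_{M\in\M(w^+)}f(\oc(M))=\frac{k!}{2}\sum_{M\in\M(w)}f(\oc(M))\\
+\sum_{\substack{M\in\M(w)\\ \sgn(M)=\varepsilon}}
\bigl(f(\oc(M)+1)-f(\oc(M))\bigr).
\end{multline}
\end{lemma}

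\begin{proof}
Let $M^+\in\M(w^+)$, and call the $k-2$ arcs that open after $w_0$
\emph{new}. Deleting them leaves a matching $M\in\M(w)$. The arcs of $M^+$
that end at its last $k$ vertices form a permutational pattern $\rho$. The
first two arcs of $\rho$ to open are the last two arcs of $M$ to close. Hence
$M^+\mapsto(M,\rho)$ is a bijection onto the pairs satisfying
$\sgn(\rho(1)-\rho(0))=\sgn(M)$. Each $M$ lies in $k!/2$ such pairs, and
$\rho=\sigma$ is one of the choices exactly when $\sgn(M)=\varepsilon$.

In an occurrence of $\sigma$, all closers follow all openers. So an
occurrence that contains a new arc has all its closers after $w_0$, and must
consist of the $k$ arcs of $\rho$. Therefore $\oc(M^+)=\oc(M)+1$ if
$\rho=\sigma$, and $\oc(M^+)=\oc(M)$ otherwise.
\end{proof}

\begin{corollary}\label{C:known}
Let $v$ be a Dyck word of size at most $2k-1$ with at most two peaks. Then
$z_2(v)$ is known. If $v$ ends in $DD$, then $\varepsilon z^{\pm}(v)$ is
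known.
\end{corollary}

\begin{proof}
Let $w$ be such a word ending in $DD$. Then $w^+$ has size at most $3k-3$ and
at most three peaks. Apply \eqref{E:glue} to $f(x)=x^3/3-x^2/2+x/6$, for
which $f(x+1)-f(x)=x^2$. It follows that the sum of $\oc(M)^2$ over the
$M\in\M(w)$ of sign $\varepsilon$ is known. Twice this sum, minus $\mu_2(w)$,
is $\varepsilon\mu^{\pm}(w)$.

Now $\kappa(v,w)$ and $\kappa'(v,w)$ vanish unless $v$ is a subword of $w$,
and they equal $1$ when $v=w$. A subword of $w$ has no more peaks than $w$.
So \eqref{E:expand} and \eqref{E:signed} can be solved by induction on the
size.
\end{proof}

We apply this to the Dyck words
\[
v_{p,q}=U^{k+p}D^{k-1-q}U^{k-1-p}D^{k+q},\qquad 0\leq p,q\leq k-2,
\]
which have size $2k-1$. For $0\leq i\leq p$ and $0\leq s\leq k-1$, set
\[
m_p(i,s)=\binom{s+i}{i}\binom{k-1-s+p-i}{p-i},
\]
and set $m_p(i,s)=0$ for $i>p$. This is the number of ways to interleave a
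chain $0<\dots<p$ with a chain $0<\dots<k-1$, when element $i$ of the first
is identified with element $s$ of the second and all other elements stay
distinct. Define
\begin{align*}
Z(p,q)&=\sum_{i=0}^{p}\sum_{j=0}^{q}m_p(i,s_j)\,m_q(j,\sigma(i)),\\
Y(p,q)&=\sum_{\substack{0\leq i\leq p\\ i\neq s_0}}\ \sum_{j=1}^{q}
m_p(i,s_j)\binom{\sigma(i)+j-2}{j-1}\binom{k-1-\sigma(i)+q-j}{q-j}.
\end{align*}

\begin{lemma}\label{L:count}
For $0\leq p,q\leq k-2$,
\[
z_2(v_{p,q})=2Z(p,q),\qquad
z^{\pm}(v_{p,q})=2\eta\bigl(Z(p,q)-2Y(p,q)\bigr).
\]
Consequently $\varepsilon\eta$, $Z(p,q)$ and $Y(p,q)$ are known.
\end{lemma}

\begin{proof}
The word $v_{p,q}$ has four nonempty runs. No occurrence meets both the
second and the third run. Hence in a $2$-cover one occurrence $L$ contains
the whole second run, and the other occurrence $R$ contains the whole third
run. The factor $2$ accounts for the two ways to order $L$ and $R$.

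The first run consists of all $k$ openers of $L$ and the openers $0,\dots,p$
of $R$. The last run consists of all $k$ closers of $R$ and the closers
$0,\dots,q$ of $L$. Since there are $2k-1$ arcs, $L$ and $R$ share exactly
one arc, and it joins the first run to the last. Suppose its opener has
number $i\leq p$ in $R$ and its closer has number $j\leq q$ in $L$. Then its
opener has number $s_j$ in $L$ and its closer has number $\sigma(i)$ in $R$.
The first run can be arranged in $m_p(i,s_j)$ ways and the last run in
$m_q(j,\sigma(i))$ ways. Every pair of arrangements gives one cover. This
proves the first formula.

If the last two vertices both belong to $L$, or both to $R$, the sign is
$\eta$. Otherwise one of them belongs only to $L$ and the other only to $R$.
Exchanging them is a sign-reversing involution on the covers of this second
kind. In such a cover $j\geq1$ and $\sigma(i)\geq1$, and the last two
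vertices are the closers numbered $0$ in $L$ and in $R$, in either order. The
rest of the last run interleaves the closers $1,\dots,q$ of $L$ with the
closers $1,\dots,k-1$ of $R$, with $j$ identified with $\sigma(i)$. So there
are $2Y(p,q)$ triples $(M,L,R)$ of the second kind, and the second formula
follows.

By Corollary~\ref{C:known}, $Z(p,q)$ and $\varepsilon\eta(Z(p,q)-2Y(p,q))$
are known. Since $Z(0,0)=1$ and $Y(0,0)=0$, so is $\varepsilon\eta$, and then
so is $Y(p,q)$.
\end{proof}

A triangular change of basis turns these sums into products. Write
\[
B_p(x)=\binom{x+p}{p},\qquad
\delta_p=\sum_{i=0}^{p}(-1)^{p-i}\binom{p}{i}\sigma(i).
\]
For $p\geq1$ the polynomial $B_p$ is strictly increasing on $[0,\infty)$.

\begin{lemma}\label{L:products}
The following numbers are known:
\begin{enumerate}
\item[(i)] $\binom{p}{s_0}B_p(s_1)$, for $0\leq p\leq k-2$;
\item[(ii)] $\bigl(B_p(s_0)-B_p(s_1)\bigr)\delta_p$, for $1\leq p\leq k-2$;
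\item[(iii)] $\bigl(B_p(s_0)-B_p(s_2)\bigr)\delta_p$, for $1\leq p\leq k-2$,
provided that $s_0=k-1$ and $k\geq4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a sequence $f$, let
\[
f^*(p)=\sum_{u=0}^{p}(-1)^{p-u}\binom{k+p}{p-u}f(u).
\]
This is the coefficient of $t^p$ in $(1-t)^{k+p}\sum_uf(u)t^u$. We have
\[
\sum_u m_u(i,s)t^u=\binom{s+i}{i}t^i(1-t)^{-(k-s)}.
\]
So the transform of $u\mapsto m_u(i,s)$ vanishes at $p<i$, and at $p\geq i$
it equals
\begin{equation}\label{E:transform}
(-1)^{p-i}\binom{s+i}{i}\binom{s+p}{p-i}=(-1)^{p-i}\binom{p}{i}B_p(s).
\end{equation}
From the definitions,
\begin{align*}
Y(p,1)&=\sum_{i\neq s_0}m_p(i,s_1),\\
Z(p,1)&=\sum_{i}\Bigl(m_p(i,s_0)\bigl(k-\sigma(i)\bigr)
 +m_p(i,s_1)\bigl(\sigma(i)+1\bigr)\Bigr),\\
Y(p,2)&=\sum_{i\neq s_0}\Bigl(m_p(i,s_1)\bigl(k-\sigma(i)\bigr)
 +m_p(i,s_2)\,\sigma(i)\Bigr)\qquad(k\geq4).
\end{align*}
Transform these in the variable $p$, using \eqref{E:transform} and the
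identity $\sum_i(-1)^{p-i}\binom pi=0$ for $p\geq1$. For $1\leq p\leq k-2$ we
obtain
\begin{align*}
Y^*(p,1)&=-(-1)^{p-s_0}\binom{p}{s_0}B_p(s_1),\\
Z^*(p,1)&=\bigl(B_p(s_1)-B_p(s_0)\bigr)\delta_p .
\end{align*}
Together with $1-Y(0,1)=\binom{0}{s_0}$, this gives (i) and (ii). If
$s_0=k-1$, the restriction $i\neq s_0$ is vacuous for $p\leq k-2$. Then
$Y^*(p,2)=\bigl(B_p(s_2)-B_p(s_1)\bigr)\delta_p$, and (iii) is
$-Z^*(p,1)-Y^*(p,2)$.
\end{proof}

The case $s_0=k-1$ needs one more elementary fact.

\begin{lemma}\label{L:mono}
Let $p\geq2$ and $0<\theta<1$, and let $\varphi(g)=B_p(k-1)-B_p(k-1-g)$. Then
$\varphi(\theta g)/\varphi(g)$ is strictly increasing for $0<g\leq k-1$.
\end{lemma}

\begin{proof}
The zeros of $B_p$ are $-1,\dots,-p$. By Rolle's theorem the $p-1\geq1$ zeros
of $B_p'$ are real and negative. Hence $\varphi'(t)=c\prod_l(r_l-t)$ with
$c>0$ and all $r_l>k-1$. It follows that
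\[
\psi(t)=\frac{\varphi'(\theta t)}{\varphi'(t)}
=\prod_l\frac{r_l-\theta t}{r_l-t}
\]
is strictly increasing on $[0,k-1]$. Finally,
\[
\frac{\varphi(\theta g)}{\varphi(g)}
=\theta\,\frac{\int_0^g\psi(t)\varphi'(t)\,dt}{\int_0^g\varphi'(t)\,dt}.
\]
This is $\theta$ times the mean of $\psi$ over $[0,g]$ with respect to a
fixed positive weight, so it increases strictly with $g$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:main}}]
Kasraoui and Zeng \cite{KZ} proved that on the partitions of each type there
is an involution exchanging the numbers of crossings and nestings. So (c)
implies (a). Clearly (a) implies (b).

Assume (b). Since $\mu_1(\tau;U^kD^k)=\mu_1(\sigma;U^kD^k)=1$, the pattern
$\tau$ occurs in a matching of type $U^kD^k$. It is therefore permutational,
with $l\leq k$ arcs. Then $\mu_1(\sigma;U^lD^l)=\mu_1(\tau;U^lD^l)=1$ forces
$l=k$. For $k\leq2$ this proves (c). For $k\geq3$ it remains to show that
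$\sigma$ is known.

We first observe that \emph{$\sigma$ is known once $s_0$ and $s_1$ are
known}. Indeed, $B_p(s_0)\neq B_p(s_1)$ for $p\geq1$, so
Lemma~\ref{L:products}(ii) gives $\delta_1,\dots,\delta_{k-2}$. Newton's
formula
\begin{equation}\label{E:newton}
\sigma(i)-\sigma(0)=\sum_{p=1}^{i}\binom{i}{p}\delta_p
\end{equation}
then gives $\sigma(i)-\sigma(0)$ for $i\leq k-2$. At least one of $s_0,s_1$
is at most $k-2$, and the value of $\sigma$ there fixes $\sigma(0)$. The one
remaining value is $\sigma(k-1)$.

The numbers in Lemma~\ref{L:products}(i) all vanish if and only if $s_0=k-1$.
The number in (ii) vanishes if and only if $\delta_p=0$. So it is known which
of the following three cases holds.

\emph{Case 1: $s_0\leq k-2$.} Then $s_0$ is the least $p$ for which the
number in (i) is nonzero. Taking $p=\max(s_0,1)\leq k-2$ in (i) gives
$B_p(s_1)$, and hence $s_1$.

\emph{Case 2: $s_0=k-1$, and $\delta_p=0$ for all $2\leq p\leq k-2$.} By
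\eqref{E:newton}, the values $\sigma(0),\dots,\sigma(k-2)$ form an arithmetic
progression. They are also a rearrangement of $1,\dots,k-1$. So they are
$1,2,\dots,k-1$ if $\varepsilon=1$, and $k-1,\dots,2,1$ if $\varepsilon=-1$.
Here $\eta=-1$, and $\varepsilon\eta$ is known by Lemma~\ref{L:count}. Thus
$\sigma$ is known.

\emph{Case 3: $s_0=k-1$, and $\delta_p\neq0$ for some $2\leq p\leq k-2$.}
Then $k\geq4$. Take the least such $p$, define $\varphi$ as in
Lemma~\ref{L:mono}, and put $g_j=k-1-s_j$ for $j=1,2$. These are distinct
positive integers. Since $\delta_1\neq0$, the quotient of (iii) by (ii) at
index $1$ gives $g_2/g_1$. The same quotient at index $p$ gives
$\varphi(g_2)/\varphi(g_1)$. Let $g$ be the larger of $g_1,g_2$ and let
$\theta g$ be the smaller. We know which is which, and we know $\theta$ and
$\varphi(\theta g)/\varphi(g)$. By Lemma~\ref{L:mono}, $g$ is known, and
hence so is $s_1$.

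In every case the moments in (b) determine $\sigma$. Therefore $\sigma=\tau$.
\end{proof}

\section{Applications and Examples}\label{S:app}

A Dyck word $w$ defines a Ferrers board. Its columns are the openers from
left to right, its rows are the closers from right to left, and a cell is
present when its opener precedes its closer. Matchings of type $w$ become the
full rook placements on this board. Occurrences of a permutational pattern
$\sigma$ become sets of rooks in the relative order $\sigma$ whose rows and
columns span a rectangle inside the board \cite{BE,deMier}. In this language,
and in the usual one-line notation, Theorem~\ref{T:main} gives the following.

\begin{corollary}
Let $\sigma$ and $\tau$ be distinct permutations. Suppose that, for every
Ferrers board and every $r\geq0$, there are as many full rook placements with
exactly $r$ occurrences of $\sigma$ as with exactly $r$ occurrences of
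$\tau$. Then $\{\sigma,\tau\}=\{12,21\}$.
\end{corollary}

The condition for $r=0$ alone is shape-Wilf-equivalence. So, apart from
$12\sim21$, no shape-Wilf-equivalence of single patterns extends to the
numbers of occurrences. This holds for the equivalences of \cite{BWX,SW} and
for any that are still to be found.

A permutational pattern is also rigid among all statistics built from
patterns.

\begin{corollary}\label{C:stat}
Let $\sigma$ be a permutational pattern, and let
$F=\sum_\rho c_\rho\oc_\rho$ be a finite real linear combination over
arbitrary patterns. Suppose that $F$ and $\oc_\sigma$ are equidistributed on
$\M(w)$ for every $w$. Then $F=\oc_\tau$ for a pattern $\tau$ as in
Theorem~\ref{T:main}(c).
\end{corollary}

\begin{proof}
Let $\sigma$ have $k$ arcs. The statistic $F$ vanishes on matchings with
fewer than $k$ arcs. By induction on the number of arcs, $c_\rho=0$ for all
such $\rho$. Hence $F(M)=c_M$ when $M$ has $k$ arcs. Among these matchings
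$F$ takes the value $1$ once, say at $\tau$, and is otherwise $0$.

Choose $\rho$ with $c_\rho\neq0$ and with the largest possible number $K$ of
arcs, and suppose that $K>k$. For $n=(n_1,\dots,n_K)$, let $\rho[n]$ be
obtained by replacing the $a$-th arc of $\rho$ by $n_a$ nested arcs with
consecutive openers and consecutive closers. Then
\[
F(\rho[n])=\sum_{1\leq m_1+\dots+m_K\leq K}c_{\rho[m]}
\prod_{a=1}^{K}\binom{n_a}{m_a}.
\]
This polynomial has degree $K$, since the coefficient of $n_1\cdots n_K$ is
$c_\rho$. But equidistribution gives
$0\leq F(\rho[n])\leq\binom{n_1+\dots+n_K}{k}$ for all positive integers
$n_a$, a contradiction. So $F=\oc_\tau$, and Theorem~\ref{T:main} applies.
\end{proof}

\begin{example}
For $k=3$ the known quantities of Lemma~\ref{L:count} take the following
values. The six columns are distinct.
\[
\begin{array}{c|rrrrrr}
\sigma(0)\sigma(1)\sigma(2)&012&021&102&120&201&210\\ \hline
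\varepsilon\eta&1&1&1&-1&-1&1\\
Y(0,1)&0&0&1&1&1&1\\
Y(1,1)&2&3&3&4&1&4
\end{array}
\]
\end{example}

For $k$-crossings and $k$-nestings the failure of symmetry can be computed
exactly.

\begin{example}
Let $k\geq3$ and $w=U^kD^{k-2}U^{k-1}D^{k-1}U^{k-2}D^k$. Let $ne_k$ and
$cr_k$ count $k$-nestings and $k$-crossings. Then
\[
\sum_{M\in\M(w)}t^{ne_k(M)}-\sum_{M\in\M(w)}t^{cr_k(M)}=t(t-1)^3 .
\]
Thus the identity of \cite{CDDSY}, which is the case $t=0$, holds for no
other weight except the trivial one $t=1$.
\end{example}

\begin{proof}
The arcs over the middle peak form a permutation $\pi$ of $\{0,\dots,k\}$.
Let $\sigma$ be the $k$-nesting or the $k$-crossing. Let $a(\pi)$ be $1$ if
the first two arcs of $\pi$ to open are related like two arcs of $\sigma$,
and $0$ otherwise. Define $b(\pi)$ in the same way from the last two arcs to
close. The argument of Lemma~\ref{L:glue}, applied at both ends, shows that
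the generating function of $\oc_\sigma$ on $\M(w)$ is
\[
\sum_\pi t^{\oc_\sigma(\pi)}\Bigl(\frac{k!}{2}+(t-1)a(\pi)\Bigr)
\Bigl(\frac{k!}{2}+(t-1)b(\pi)\Bigr).
\]
By complementing or reversing $\pi$, the sums of $t^{\oc_\sigma}$, of
$a\,t^{\oc_\sigma}$ and of $b\,t^{\oc_\sigma}$ are the same for both
patterns. So the required difference is $(t-1)^2Q(t)$, where $Q$ is the
difference of the two sums of $ab\,t^{\oc_\sigma}$.

A permutation with two or more occurrences is either the monotone
permutation, which has $k+1$ occurrences and $ab=1$, or one of its $k$
adjacent transpositions, which have two. Of the latter, $k-1$ satisfy $ab=1$
for the nesting and $k-2$ do for the crossing. Hence $Q$ is monic of degree
two. Each of $a$ and $b$ equals $1$ on half of the permutations, so $a=b=1$
holds as often as $a=b=0$. This gives $Q(1)=0$. Finally $Q(0)=0$, because
$\M(w)$ has equally many matchings with no $k$-nesting and with no
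$k$-crossing \cite{CDDSY}. So $Q(t)=t(t-1)$.
\end{proof}

\section{Number of Types on Which Two Patterns Agree}\label{S:count}

The types used in Section~\ref{S:proof} are small and specially chosen. We
now show that the symmetry also fails on almost all large types with a given
number of peaks.

\begin{theorem}\label{T:generic}
Let $\sigma\neq\tau$ be permutational patterns with $k\geq3$ arcs, and fix
$d\geq3$. Among the Dyck words $w$ of size $n$ with $d$ peaks, the proportion
that satisfy $\mu_r(\sigma;w)=\mu_r(\tau;w)$ for $r=1,2,3$ is $O(1/n)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{T:main} and \eqref{E:expand}, there is an $r\leq3$ such that
$\zeta(v)=z_r(\sigma;v)-z_r(\tau;v)$ is nonzero for some $v$ with at most
three peaks. Note that $\zeta$ vanishes on words of size greater than $3k$.

Write $w=U^{a_1}D^{b_1}\cdots U^{a_d}D^{b_d}$. Define its heights by $h_0=0$,
$H_l=h_{l-1}+a_l$ and $h_l=H_l-b_l$. Choosing an opener for each closer in
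turn gives $|\M(w)|=\prod_lH_l!/h_l!$. For nonnegative integer vectors
$\alpha,\beta$, let
$v(\alpha,\beta)=U^{\alpha_1}D^{\beta_1}\cdots U^{\alpha_d}D^{\beta_d}$, with
heights $G_l,g_l$ defined in the same way. Write $(x)_j$ for the falling
factorial. If all $H_l\geq3k$, then \eqref{E:expand} gives
\begin{equation}\label{E:rational}
\frac{\mu_r(\sigma;w)-\mu_r(\tau;w)}{|\M(w)|}
=\sum_{\alpha,\beta}\zeta(v(\alpha,\beta))
\prod_{l=1}^{d}\binom{a_l}{\alpha_l}\binom{b_l}{\beta_l}
\frac{(h_l)_{g_l}}{(H_l)_{G_l}} .
\end{equation}
The sum runs over the $(\alpha,\beta)$ for which $v(\alpha,\beta)$ is a Dyck
word of size at most $3k$. The right-hand side is a rational function $\Phi$
on the linear space $\sum a_l=\sum b_l$. We claim that $\Phi\neq0$.

Under scaling of $(a,b)$, a term in which $v(\alpha,\beta)$ has size $m$ has
degree $m$. Some term has $\zeta\neq0$, because $d\geq3$. Let $m$ be the
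largest size of such a term. The part of $\Phi$ of degree $m$ is
\[
\sum_{\alpha_1+\dots+\alpha_d=m}\zeta(v(\alpha,\beta))
\prod_{l=1}^{d}\frac{a_l^{\alpha_l}\,b_l^{\beta_l}\,h_l^{g_l}}
{\alpha_l!\,\beta_l!\,H_l^{G_l}} .
\]
Take independent variables $x_l,y_l$, and put $X_l=x_1+\dots+x_l$ and
$Y_l=y_l+\dots+y_d$, with $Y_{d+1}=0$. Substitute $a_l=x_lY_l$ and
$b_l=X_ly_l$. Then $H_l=X_lY_l$ and $h_l=X_lY_{l+1}$. Since
$G_l=g_{l-1}+\alpha_l=g_l+\beta_l$ and $g_0=g_d=0$, all powers of $X_l$ and
$Y_l$ cancel. Each product becomes
$\prod_lx_l^{\alpha_l}y_l^{\beta_l}/(\alpha_l!\,\beta_l!)$. These monomials
are distinct, which proves the claim.

It follows that $P=\Phi\cdot\prod_l(H_l)_{3k}$ is a nonzero polynomial in $n$
and the $2d-2$ variables $a_1,\dots,a_{d-1},b_1,\dots,b_{d-1}$. By
\eqref{E:rational}, every $w$ on which the $r$-th moments agree is a zero of
the nonzero polynomial $P\cdot\prod_l(H_l)_{3k}$; the second factor accounts
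for the words with some $H_l<3k$. For all but finitely many $n$, this is a
nonzero polynomial of bounded degree in the other $2d-2$ variables, so it has
$O(n^{2d-3})$ zeros in $[n]^{2d-2}$. The number of Dyck words of size $n$
with $d$ peaks is the Narayana number $\frac1n\binom nd\binom n{d-1}$, which
has order $n^{2d-2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BWX} J.~Backelin, J.~West and G.~Xin, Wilf-equivalence for singleton
classes, \emph{Adv. in Appl. Math.} 38 (2007), 133--148.

\bibitem{BE} J.~Bloom and S.~Elizalde, Pattern avoidance in matchings and
partitions, \emph{Electron. J. Combin.} 20(2) (2013), P5.

\bibitem{CDDSY} W.~Y.~C.~Chen, E.~Y.~P.~Deng, R.~R.~X.~Du, R.~P.~Stanley and
C.~H.~Yan, Crossings and nestings of matchings and partitions,
\emph{Trans. Amer. Math. Soc.} 359 (2007), 1555--1575.

\bibitem{CDKR} B.~Chern, P.~Diaconis, D.~M.~Kane and R.~C.~Rhoades, Closed
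expressions for averages of set partition statistics,
\emph{Res. Math. Sci.} 1 (2014), Article 2.

\bibitem{JNZ} S.~Janson, B.~Nakamura and D.~Zeilberger, On the asymptotic
statistics of the number of occurrences of multiple permutation patterns,
\emph{J. Comb.} 6 (2015), 117--143.

\bibitem{KZ} A.~Kasraoui and J.~Zeng, Distribution of crossings, nestings and
alignments of two edges in matchings and partitions,
\emph{Electron. J. Combin.} 13 (2006), R33.

\bibitem{KLY} N.~Khare, R.~Lorentz and C.~H.~Yan, Moments of matching
statistics, \emph{J. Comb.} 7 (2016), 1--20.

\bibitem{klazar} M.~Klazar, On identities concerning the numbers of crossings
and nestings of two edges in matchings, \emph{SIAM J. Discrete Math.} 20
(2006), 960--976.

\bibitem{kratt} C.~Krattenthaler, Growth diagrams, and increasing and
decreasing chains in fillings of Ferrers shapes, \emph{Adv. in Appl. Math.}
37 (2006), 404--431.

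\bibitem{deMier} A.~de Mier, $k$-noncrossing and $k$-nonnesting graphs and
fillings of Ferrers diagrams, \emph{Combinatorica} 27 (2007), 699--720.

\bibitem{PY} S.~Poznanovi\'c and C.~Yan, Crossings and nestings of two edges
in set partitions, arXiv:0710.1816.

\bibitem{RS} M.~Rubey and C.~Stump, Crossings and nestings in set partitions
of classical types, arXiv:0904.1097.

\bibitem{deSC} M.~de Sainte-Catherine, \emph{Couplages et Pfaffiens en
combinatoire, physique et informatique}, Ph.D. thesis, Universit\'e
Bordeaux~I, 1983.

\bibitem{SW} Z.~Stankova and J.~West, A new class of Wilf-equivalent
permutations, \emph{J. Algebraic Combin.} 15 (2002), 271--290.

\bibitem{vatter} V.~Vatter, An assortment of problems in permutation
patterns: unimodality, equivalence, derangements, and sorting,
\emph{Discrete Math. Theor. Comput. Sci.} 28:1 (2026), arXiv:2602.16355.

\end{thebibliography}

\end{document}
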